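# A short proof that incubators are optimal amplifiers for the Moran process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg, Lapinskas, Lengler, Meier, Panagiotou and Pfister constructed $n$-vertex graphs on which an advantageous mutant goes extinct with probability $O(n^{-1/3})$, and showed that this order is optimal. They also proved matching bounds of order $n/m$ for sparser graphs with $m$ edges, and a lower bound of order $n^{-1/2}$ for digraphs. We give short, self-contained proofs of all these results, with better constants. The upper bounds come from a product of two elementary potential functions and need no expanders. The lower bounds come from summing one local inequality.

## 1. Introduction

Throughout, $r>1$, and $G=(V,E)$ is a strongly connected simple digraph with $n\ge2$ vertices. "Graph" means undirected graph, and $m$ is its number of edges.

In the Moran process [8], mutant vertices have fitness $r$ and the others have fitness $1$. At each step a vertex is chosen with probability proportional to its fitness, and it copies its type onto a uniformly random out-neighbour. Let $\ell(S)$ be the probability that the mutants go extinct when the initial mutant set is $S$, and put
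$$\ell_r(G)=\frac1n\sum_{v\in V}\ell(\{v\}).$$

### Results

Let $\beta=26\lceil r^2/(r-1)\rceil$. For integers $b\ge1$ and $k\ge b^2$, put
$$a=\lceil r\sqrt\beta\, b\rceil,\qquad D=\beta b^2 .$$
A *$(b,k)$-incubator* is a connected graph consisting of $ka$ *leaves*, $k$ *centres* and a *core* $K$ of $\beta k$ vertices, such that:

- each leaf has exactly one neighbour, which is a centre;
- the neighbours of each centre are $a$ leaves and $D$ core vertices;
- the neighbours of each core vertex are $b^2$ centres and $D-1$ core vertices.

This is Definition 5 of [1], where connectivity is a standing assumption, except that we do not require the core to be an expander. The case $k=b^2$, in which the core is a clique, gives the *dense incubators* of [1].

Incubators in our sense exist for all $k\ge b^2$. Take $K=\mathbb Z_{\beta k}$, and join two core vertices if they differ by one of $\pm1,\dots,\pm(D/2-1)$ or by $\beta k/2$. Then join centre $i\in\mathbb Z_k$ to $\beta i,\dots,\beta i+D-1$ and to its own $a$ leaves.

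**Theorem A.** There is $b_0=b_0(r)$ such that every $(b,k)$-incubator $G$ with $b\ge b_0$ satisfies
$$\ell_r(G)\le \frac{2^{12}\,r\,n}{(r-1)^2\,m}.$$
If moreover $k=b^2$, then
$$\ell_r(G)\le\frac{39}{(r(r-1)^2n)^{1/3}}.$$

**Theorem B.** Every strongly connected digraph with $n\ge 2$ satisfies $\ell_r(G)>1/(2r\sqrt n)$. Every connected graph with $n\ge2$ satisfies
$$\ell_r(G)\ge\frac{n}{6r^2m}\qquad\text{and}\qquad \ell_r(G)>\frac1{(12r^4n)^{1/3}}.$$

### Previous work

The best previous bounds are the five main theorems of Goldberg et al. [1]. They have the same dependence on $r$, $n$ and $m$ as ours.

| Result in [1] | Bound on $\ell_r(G)$ | $C$ in [1] | $C$ here |
|---|---|---|---|
| Theorem 2, dense incubators | $\le C/(r(r-1)^2n)^{1/3}$ | $71$ | $39$ |
| Theorem 6, all incubators | $\le Crn/((r-1)^2m)$ | $2^{14}$ | $2^{12}$ |
| Theorem 1, all digraphs | $>1/(Crn^{1/2})$ | $5$ | $2$ |
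| Theorem 3, all graphs | $>1/(Cr^{4/3}n^{1/3})$ | $42$ | $12^{1/3}$ |
| Theorem 7, all graphs | $\ge n/(Cr^2m)$ | $288$ | $6$ |

Giakkoupis [2] independently obtained the two bounds of order $n^{-1/3}$ up to logarithmic factors. The megastars of Galanis et al. [3] show that the digraph bound is tight up to logarithmic factors. Goldberg, Lapinskas and Richerby [4] simplified one lemma of [2], but I know of no simplification of the theorems of [1].

### What is new

The upper bound in [1] follows the process through several phases. It takes sixteen lemmas, including two couplings with auxiliary Markov chains and an imported bound on the absorption time. The sparse examples also rely on a spectral theorem for random regular graphs. We replace all of this by two drift computations and one short lemma. The error term in that lemma depends on the maximum degree and not on $n$, which is why the expander hypothesis can be dropped.

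The $n^{-1/3}$ lower bound in [1] uses two successive decompositions of vertex sets into geometric scales. We work with the *odds* of fixation, and need only Jensen's inequality and Cauchy–Schwarz.

Several ingredients have precedents.

- The graphs, and the edge count in Step 1 below, are from [1].
- The function $\psi$ in Lemma 1 is a variant of the exponential potential of [2, Lemma 6] and [4], which builds on the weights $1/d(v)$ of [5]. Product-form martingales for the Moran process appear in [9].
- Lemma 2 is an unconditional version of an inequality in [1, Section 5]. The idea of examining only states with one or two mutants goes back to [7].
- Jensen's inequality is used in a similar way for death–birth updating in [10].

No result from these papers is assumed below.

## 2. Preliminaries

Write $d(u)$ for the out-degree of $u$. We may run the process in continuous time, which does not affect $\ell$. Along each arc $u\to v$, the vertex $u$ copies its type onto $v$ at rate $r/d(u)$ if $u$ is a mutant, and at rate $1/d(u)$ otherwise. A transition is a *birth* if it adds a mutant and a *death* if it removes one.

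For $f:2^V\to\mathbb R$, define the drift
$$Lf(S)=\sum_{S'}\operatorname{rate}(S\to S')\,\bigl(f(S')-f(S)\bigr).$$
It vanishes at $S=\emptyset$ and $S=V$. We use three standard facts.

**(P1)** $L\ell=0$. This follows by conditioning on the first transition.

**(P2)** If $f\ge0$, $f(\emptyset)=1$ and $Lf\le0$ everywhere, then $\ell\le f$. Indeed, for the process $S_t$ started at $S$ we have $\Pr(S_t=\emptyset)\le \mathbb E f(S_t)\le f(S)$. Now let $t\to\infty$.

**(P3)** If $S\subseteq T$, then $\ell(S)\ge\ell(T)$ (see [6]). To see this, give each arc $u\to v$ two Poisson clocks. The first, of rate $1/d(u)$, copies the type of $u$ onto $v$. The second, of rate $(r-1)/d(u)$, does so only if $u$ is a mutant. These clocks generate the process, and both operations preserve inclusion of mutant sets.

## 3. The upper bounds

Put
$$\theta=\frac{r-1}2,\qquad q=\frac1{1+\theta}=\frac2{r+1},\qquad\text{so that}\qquad 1-q=\theta q=rq-1 .$$

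We first show that, on a graph, (P2) tolerates a small error.

**Lemma 1.** Let $G$ be a connected graph with degrees at most $\Delta$, and let $\eta>0$. Suppose that $F\ge0$, $F(\emptyset)=1$ and $LF\le\eta$ everywhere. Then $\ell\le F+2\tau$, where $\tau=(\Delta/\theta)\sqrt{\eta/q}$.

*Proof.* Let $\psi(S)=\prod_{v\in S}(1+\theta/d(v))^{-1}$. An edge $uv$ with $u\in S$ and $v\notin S$ contributes to $L\psi(S)/\psi(S)$ the amount
$$\frac1{d(v)}\cdot\frac{\theta}{d(u)}-\frac r{d(u)}\cdot\frac{\theta/d(v)}{1+\theta/d(v)}
\le\frac{\theta(1-rq)}{d(u)d(v)}\le-\frac{\theta^2q}{\Delta^2}.$$
If $S\ne\emptyset,V$, there is at least one such edge, so $L\psi(S)\le-(\theta^2q/\Delta^2)\,\psi(S)$.

Set $f=\min\{\psi,\ F+\tau\psi+\tau\}$ and let $S\ne\emptyset,V$. The drift of $f$ at $S$ is at most the drift of whichever function attains the minimum at $S$. If $\psi$ attains it, then $Lf(S)\le0$. Otherwise $\psi(S)>\tau$, and
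$$Lf(S)\le LF(S)+\tau L\psi(S)\le\eta-\tau^2\theta^2q/\Delta^2=0 .$$
Since $f\ge 0$ and $f(\emptyset)=1$, (P2) gives $\ell\le f\le F+2\tau$. ∎

### Proof of Theorem A

Here "large" and $o(\cdot)$ refer to $b\to\infty$ with $r$ fixed, uniformly in $k$ and $G$. Put
$$\kappa=\frac\theta4,\qquad\delta=\frac1{rD},\qquad\varepsilon=\frac{a\delta}{\kappa}.$$
Take $b$ large enough that $\varepsilon+\delta\le1$ and $a\le D$. Then every centre and every core vertex has degree between $D$ and $2D$.

Fix a leaf $u$ and its centre $c$. For a state $S$, let $j=|S\cap K|$, and let $\chi=1$ if $c\in S$ and $\chi=0$ otherwise. Define
$$g(S)=q^{\,j},\qquad
h(S)=\begin{cases}1&\text{if }u\notin S,\\ \varepsilon+\delta&\text{if }u\in S,\ c\notin S,\\ \varepsilon&\text{if }u\in S,\ c\in S.\end{cases}$$
Our potential is $gh$. The idea is that $h$ can drift upwards only while $c$ is a mutant. At those times $c$ sends mutants into the core, which makes $g$ drift downwards.

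**Step 1: $Lg\le-\kappa\chi g$ whenever $j\le D/2$.**

Let $y$ be the number of edges between $K\cap S$ and $K\setminus S$, divided by the common degree of the core vertices. Each core mutant has at least $D-j\ge D/2$ non-mutant neighbours in the core, and so does $c$. Hence $y\ge j/4$, and births in the core occur at rate at least $r(y+\chi/4)$.

Deaths in the core occur at rate at most
$$y+jb^2/D\le(1+4/\beta)\,y\le rq\,y,$$
because $4/\beta\le(r-1)/(r+1)=rq-1$. A core birth changes $g$ by $-\theta qg$, and a core death changes it by $\theta g$. Therefore
$$Lg\le\theta g\cdot rqy-\theta qg\cdot r(y+\chi/4)=-rq\,\kappa\chi g\le-\kappa\chi g .$$

**Step 2: $Lh\le\kappa\chi h$ everywhere.**

- If $u\notin S$, then $h$ is at its maximum, so $Lh\le0$.
- If $u\in S$ and $c\notin S$, then $u$ dies at rate at most $1/D$, and $c$ becomes a mutant at rate at least $r$. So $Lh\le1/D-r\delta=0$.
- If $u,c\in S$, then $u$ cannot die. The centre $c$ dies at rate at most $a$, since its other leaves contribute at most $a-1$ and the core at most $1$. So $Lh\le a\delta=\kappa h$.

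**Step 3: applying Lemma 1.**

A transition changes one vertex, and $g$ and $h$ depend on disjoint sets of vertices. Hence $L(gh)=g\,Lh+h\,Lg$. By Steps 1 and 2, both $F=g$ and $F=gh$ satisfy $LF\le0$ when $j\le D/2$.

Suppose instead that $j>D/2$. Either choice of $F$ can increase only through the death of one of the at most $j+2$ mutants in $K\cup\{u,c\}$. Each of them dies at rate at most $2D$, and afterwards $F\le q^{j-1}$. So in every state
$$LF\le\eta:=\sup_{i>D/2}2D(i+2)\,q^{\,i-1}.$$
This is exponentially small in $D=\beta b^2$. Thus Lemma 1 applies with $\Delta=2D$ and $\tau=o(1/b)$. Taking $F=gh$ gives $\ell(\{u\})\le\varepsilon+\delta+2\tau$ for every leaf $u$. Taking $F=g$ gives $\ell(\{v\})\le q+2\tau$ for every core vertex $v$.

**Step 4: arithmetic.**

Average over the initial vertex, using $\ell\le1$ for the centres, $n\ge ka$ and $q\le 2/r$. This gives
$$\ell_r(G)\le\varepsilon+\delta+2\tau+\frac{1+\beta q}{a}
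\le\frac1b\left(\frac{8}{(r-1)\sqrt\beta}+\frac1{r\sqrt\beta}+\frac{2\sqrt\beta}{r^2}+o(1)\right).$$
Since $\beta\ge26r^2/(r-1)$, the first two terms in the bracket sum to at most $\frac9{26}\sqrt\beta/r^2$. So for large $b$,
$$\ell_r(G)\le\frac{3\sqrt\beta}{r^2b}.\tag{1}$$

It remains to express $b$ in terms of $n$ and $m$. Note that $\beta\le33r^2/(r-1)$, because $r^2/(r-1)\ge4$. We have $n\ge kr\sqrt\beta\,b$ and
$$m=ka+kD+\beta k(D-1)/2\le\beta^2kb^2.$$
Hence $1/b\le\beta^{3/2}n/(rm)$, and (1) gives
$$\ell_r(G)\le\frac{3\beta^2n}{r^3m}\le\frac{2^{12}\,rn}{(r-1)^2m}.$$
If $k=b^2$, then $n=b^2(a+1+\beta)\le2r\sqrt\beta\,b^3$ for large $b$, and (1) gives
$$\ell_r(G)^3\le\frac{54\beta^2}{r^5n}\le\frac{54\cdot33^2}{r(r-1)^2n}\le\frac{39^3}{r(r-1)^2n}.\qquad∎$$

## 4. The lower bounds

Let $G$ be any strongly connected digraph with $n\ge 2$. Put
$$x_u=\ell(\{u\}),\qquad w_u=\frac{1-x_u}{x_u},\qquad Q_v=\sum_{u:\,u\to v}\frac1{d(u)}.$$
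Thus $Q_v\ge1/n$ is the death rate of a lone mutant at $v$. In particular every $x_u$ is positive, so the odds of fixation $w_u\ge0$ are well defined.

**Lemma 2.** For every vertex $u$,
$$Q_uw_u\le2r^2\sum_{v:\,u\to v}\frac{x_v}{d(u)\,Q_v}.$$

*Proof.* Write $x_{uv}=\ell(\{u,v\})$. At the state $\{u\}$, (P1) reads
$$Q_u(1-x_u)=\frac r{d(u)}\sum_{v:\,u\to v}(x_u-x_{uv}).\tag{2}$$
The right side is at most $rx_u$. Hence $x_u\ge Q_u/(r+Q_u)$ for every vertex $u$.

Now consider the state $\{u,v\}$, where $u\to v$. The mutant $v$ dies at rate $B=Q_v-1/d(u)$, and this changes $\ell$ by $x_u-x_{uv}$. The death of $u$ does not decrease $\ell$, by (P3). Births have total rate at most $2r$, and each decreases $\ell$ by at most $x_{uv}$. So (P1) gives $B(x_u-x_{uv})\le2r\,x_{uv}$. Rearranging,
$$x_u-x_{uv}\le\frac{2r\,x_u}{2r+B}\le\frac{2r\,x_u}{r+Q_v}\le\frac{2r\,x_ux_v}{Q_v}.$$
Substitute this in (2) and divide by $x_u$. ∎

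### Proof of Theorem B

Write $\lambda=\ell_r(G)$, so that $\sum_vx_v=n\lambda$. By convexity of $1/x$,
$$\sum_uw_u\ge n\,\frac{1-\lambda}{\lambda}.\tag{3}$$
Sum Lemma 2 over $u$. By the definition of $Q_v$, the weights $1/(d(u)Q_v)$ sum to $1$ for each fixed $v$. Therefore
$$\sum_uQ_uw_u\le2r^2n\lambda.\tag{4}$$

**Digraphs.** Since $Q_u\ge1/n$, (3) and (4) give $1-\lambda\le2r^2n\lambda^2$. So either $\lambda\ge1/2$ or $4r^2n\lambda^2>1$. In both cases $\lambda>1/(2r\sqrt n)$.

**Graphs, in terms of $m$.** Now let $G$ be undirected. Then $1/Q_u\le d(v)$ for every neighbour $v$ of $u$. Divide Lemma 2 by $Q_u$, use this bound in each term, and sum over $u$ as before. With (3), we obtain
$$n\,\frac{1-\lambda}\lambda\le\sum_uw_u\le2r^2\sum_vd(v)\,x_v.\tag{5}$$
The right side is at most $4r^2m$, and $n\le2m$. Hence
$$\lambda\ge\frac n{n+4r^2m}\ge\frac n{6r^2m}.$$

**Graphs, in terms of $n$.** By Cauchy–Schwarz on the neighbourhood of $v$,
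$$d(v)^2\le\Bigl(\sum_{u\sim v}x_u\Bigr)\Bigl(\sum_{u\sim v}\frac1{x_u}\Bigr)\le n\lambda\Bigl(d(v)+\sum_{u\sim v}w_u\Bigr).$$
Multiply by $x_v/d(v)$ and sum over $v$. Using $x_v\le1$ in the last term, and then (4), we get
$$\sum_vd(v)\,x_v\le n\lambda\Bigl(n\lambda+\sum_uQ_uw_u\Bigr)\le3r^2n^2\lambda^2 .$$
By (5), it follows that $1-\lambda\le6r^4n\lambda^3$. So either $\lambda\ge1/2$ or $12r^4n\lambda^3>1$. In both cases $\lambda>(12r^4n)^{-1/3}$. ∎
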